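\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{Probabilistic Error Cancellation with a Smaller Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Probabilistic error cancellation (PEC) has sampling overhead $\e^{4\lambda}$, where $\lambda$ is the expected number of errors in the circuit. Its faster variants either keep this exponent or rely on favorable properties of the circuit. We lower the exponent while keeping a worst-case guarantee on the bias. The protocol runs the circuit forward and backward, inserts random Pauli errors, and weights each shot by the number of insertions. For two-qubit depolarizing noise and large $\lambda$, the overhead is at most $\e^{3.27\lambda}$ and the bias is exponentially small in $\lambda$. This holds for arbitrary gates, pure inputs and Pauli observables, provided each layer contains at least a constant times $\lambda$ gates. On the same class of circuits, any protocol that only inserts gates needs essentially $\e^{4\lambda}$ shots. If the bias need only be small on average over inputs, the backward run and the width condition can both be dropped. The overhead is then $\e^{2.81\lambda}$, and we prove that this exponent, given in closed form, is optimal among circuit-independent weightings of Pauli insertions.
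\end{abstract}

\section{Introduction}

Error mitigation estimates noiseless expectation values from noisy circuits and pays for this in shots \cite{cai2023}. The cost must grow exponentially with the expected number $\lambda$ of errors \cite{takagi2022,tsubouchi2023}, so the exponent decides which circuits are within reach. Probabilistic error cancellation (PEC) \cite{temme2017} has overhead $\e^{4\lambda}$, whereas the lower bound of \cite{tsubouchi2023} is about $\e^{2\lambda}$.

Several methods reduce the cost of PEC. Chen's Faster PEC (FPEC) \cite{chen2025} groups circuits by the number of inserted errors, truncates the resulting series, and fixes in advance the shots given to each term. Dai and Koczor \cite{dai2026} extend this stratification to general product decompositions. Both leave the worst-case exponent at $4$. Larger savings are possible if the noise can be propagated classically \cite{scheiber2025,eddins2024,filippov2023} or if the circuit carries error-detecting checks \cite{fischer2026}. Closest to this work is the tunable error cancellation of Suchsland et al.\ \cite{suchsland2026}, which builds on \cite{schuster2026}. It treats the weights of noise-inserted circuits as a filter on Pauli paths and cancels the noise on paths below a threshold weight. This saves a great deal when heavier paths contribute little. We adopt that filter picture. Coefficients fitted to a spectral interval of the noise also appear in \cite{henao2023,uzdin2026}. Our other ingredient is echo verification \cite{obrien2021,huo2022,cai2021}, which undoes the circuit and checks that the input has returned. Like other purification methods, it leaves a bias when used alone \cite{koczor2021}.

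We ask whether the exponent can be lowered, with a guaranteed bias, when nothing is known about what the gates compute. A filter alone cannot do so in the worst case. We show that a filter combined with an echo can. The echo makes the input and the final measurement rank one, so the bias can be bounded in Hilbert--Schmidt norm, where the noise has a short real spectrum. In wide layers the echo also rejects most errors, which shortens the relevant spectrum further and lowers the variance. Together these effects outweigh the doubled noise. To our knowledge, this is the first worst-case guarantee with an exponent below $4$ for local noise that uses neither an encoding nor a classical computation on the circuit.

Sec.~\ref{sec:limit} shows that inserting gates cannot beat $\e^{4\lambda}$. Sec.~\ref{sec:main} presents the protocol, bounds its cost, and finds the optimal exponent for average inputs. Sec.~\ref{sec:compare} compares the methods. All results are analytic.

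\section{The limit on the overhead of error insertion}\label{sec:limit}

Consider an $n$-qubit circuit with $l$ two-qubit gates, each followed by the channel
\begin{equation}
\Lambda=\e^{\epsilon(\EE-\II)},\qquad \EE(X)=\sum_{P\neq I}p_P\,PXP ,
\end{equation}
where $p$ is a known probability distribution on the $15$ non-identity Paulis of the gate's qubits. Set $\lambda=\epsilon l$. As in \cite{chen2025}, single-qubit gates, state preparation and measurement are noiseless. The \emph{overhead} $\Gamma$ is the second moment of the single-shot estimator, so $M$ shots give variance at most $\Gamma/M$. We write $\|X\|_1$ and $\|X\|_2$ for the trace and Hilbert--Schmidt norms, and $\|\cdot\|_{2\to2}$ for the norm of a map induced by the latter.

The map $\EE$ is self-adjoint for the Hilbert--Schmidt inner product. Its eigenvalues average to zero and lie in $[a,1]$, where $a\in[-1,0)$ denotes the smallest one. \emph{Depolarizing noise} means $p_P=1/15$, and then $a=-1/15$.

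An \emph{insertion protocol} runs the noisy circuit with arbitrary two-qubit unitaries inserted after any of its gates, on the qubits of that gate, and records the measured value of the observable $O$. It may choose the insertions adaptively and process the data in any way, but it treats the input and $O$ as black boxes. PEC, FPEC, stratified PEC, tunable error cancellation and extrapolation with Pauli-amplified noise are all of this kind. Optimality of the exact inverse channel was studied in \cite{takagi2021,takagi2022}. The next statement also covers biased and nonlinear estimators. A \emph{layer} is a set of gates on disjoint pairs of qubits.

\begin{proposition}\label{prop:limit}
Let the noise be depolarizing, with $\lambda=\epsilon wd\geq1$ and $w\geq2\lambda$. There are a circuit with $d$ layers of $w$ gates, a pure input, and an observable with $O^2=I$ and $\langle O\rangle_{ideal}=1$, such that every insertion protocol needs $\exp[4\lambda-O(1+\lambda^2/w)]$ shots to tell $O$ from $-O$ with probability $2/3$.
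\end{proposition}

\begin{proof}
Take $w$ blocks of four qubits. In each block, one pair is maximally entangled with the other, in a state with projector $\Phi$, and $d$ noisy identity gates act on the first pair. The total noise in a block is $(1-q)\II+q\EE$, with $q=\frac{15}{16}(1-\e^{-16\lambda/15w})\leq\frac12$. It commutes with the insertions, so these combine into one unitary $U$. With $f=|\Tr U/4|^2$, the final overlap with $\Phi$ is $(1-q)f+q(1-f)/15$, which lies in $[0,1-q]$.

Hence the block observable $A=\Phi-(1-2q)(I-\Phi)$ has ideal value $1$ and noisy value in $[-(1-2q),\,1-2q+2q^2]$. Let $B=A^{\otimes w}$, add an idle qubit in $|0\rangle$, and put $O=B\otimes Z+\sqrt{I-B^2}\otimes X$. Whatever is inserted, the outcome is $\pm1$, with a mean $x$ obeying
\[
|x|\leq x_*=(1-2q+2q^2)^w\leq\min\{\tfrac12,\ \e^{-2\lambda+O(\lambda^2/w)}\}.
\]
Replacing $O$ by $-O$ changes $x$ to $-x$. The relative entropy per shot is $x\ln\frac{1+x}{1-x}\leq4x_*^2$. By the chain rule and Pinsker's inequality, success with probability $2/3$ requires $4Mx_*^2\geq2/9$.
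\end{proof}

\section{PEC with a filtered echo}\label{sec:main}

Let $\CC_k$ be a noisy circuit with $k$ extra errors, each placed independently after a uniformly random gate and drawn from $p$. We first determine what a combination $\sum_k\gamma_k\CC_k$ does. Write the circuit as noiseless pieces $\TT_0,\dots,\TT_L$ separated by error positions. Position $i$ has error map $\EE_i$ and carries a fraction $q_i$ of the total rate $\mu$. Define $\AA_k$ by
\begin{equation}\label{eq:gen}
\sum_{k\geq0}\frac{s^k}{k!}\AA_k=\TT_L\,\e^{sq_L\EE_L}\,\TT_{L-1}\cdots\TT_1\,\e^{sq_1\EE_1}\,\TT_0 .
\end{equation}
Thus $\AA_k$ is the noiseless circuit with exactly $k$ errors at independent random positions, and $\AA_0$ is the ideal circuit. For an entire function $f=\sum_kf_kz^k$, put $\AA[f]=\sum_kf_k\AA_k$. The number of native errors is Poisson distributed with mean $\mu$, so
\begin{equation}\label{eq:poisson}
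\CC_k=\e^{-\mu}\sum_{j\geq0}\frac{\mu^j}{j!}\AA_{j+k}=\AA\big[z^k\e^{\mu(z-1)}\big].
\end{equation}
With the \emph{filter} $F(z)=\sum_k\gamma_kz^k$, this gives
\begin{equation}\label{eq:bias}
\sum_k\gamma_k\CC_k-\AA_0=\AA[g],\qquad g(z)=F(z)\,\e^{\mu(z-1)}-1 .
\end{equation}

Exact PEC corresponds to $F=\e^{\mu(1-z)}$, which has $\sum_k|\gamma_k|=\e^{2\mu}$. This value is $F(-1)$, although $z=-1$ is far from the spectrum of depolarizing noise. The following lemma shows that, in Hilbert--Schmidt norm, only the spectral interval matters. Write $\|g\|_{[a,b]}=\max_{[a,b]}|g|+\max_{[a,b]}|g'|$.

\begin{lemma}\label{lem:transfer}
Suppose $\|\TT_i\|_{2\to2}\leq1$ and each $\EE_i$ is self-adjoint with spectrum in $[a,b]\subseteq[-1,1]$. Then $\|\AA[g]\|_{2\to2}\leq2\|g\|_{[a,b]}$.
\end{lemma}

\begin{proof}
Insert the spectral decomposition of each $\EE_i$ into Eq.~\eqref{eq:gen}. The result is a finite sum over paths, $\sum_j\e^{sz_j}\mathcal M_j$, where each $z_j$ is an average of eigenvalues and so lies in $[a,b]$. Therefore $\AA[f]=\sum_jf(z_j)\mathcal M_j$. For imaginary $s$, Eq.~\eqref{eq:gen} is a product of contractions and unitaries, so $\|\AA[\e^{i\omega z}]\|_{2\to2}\leq1$ for all real $\omega$.

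Expand $g(x)=\sum_{j\geq0}\hat g_j\cos\frac{j\pi(x-a)}{b-a}$ on $[a,b]$. Then $\|\AA[g]\|_{2\to2}\leq\sum_j|\hat g_j|$, and $|\hat g_0|\leq\max|g|$. Parseval's identity gives $\sum_jj^2|\hat g_j|^2\leq2(b-a)^2\max|g'|^2/\pi^2$. By Cauchy--Schwarz, $\sum_{j\geq1}|\hat g_j|\leq(b-a)\max|g'|/\sqrt3$.
\end{proof}

The cost of making $g$ small on an interval is governed by the function
\begin{equation}\label{eq:c}
c(a)=2\int_0^1\frac{1-y^2}{1-s^2y^2}\,dy=\frac{2\,[\,s-(1-s^2)\operatorname{artanh}s\,]}{s^3},\qquad s^2=\frac{-4a}{(1-a)^2}.
\end{equation}
It increases from $4/3$ to $2$ as $a$ goes from $0$ to $-1$.

\begin{lemma}\label{lem:filter}
Let $-1<a<0$ and $\nu>0$. There are $\theta,D>0$ such that, for all large $\mu$, some real polynomial $F=\sum_{k=0}^K\gamma_kz^k$ with $K\leq D\mu$ satisfies
\[
\sum_k|\gamma_k|\leq\e^{(c(a)+\nu)\mu},\qquad \big\|F\,\e^{\mu(z-1)}-1\big\|_{[a,1]}\leq\e^{-\theta\mu}.
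\]
\end{lemma}

The polynomial is constructed in Sec.~\ref{sec:filter}. Lemma~\ref{lem:transfer} does not directly bound the bias of a Pauli observable, because $\|O\|_2=2^{n/2}$. The echo removes this factor.

Let the input $\rho$ be pure and let $O^2=I$. The \emph{echo} runs the circuit, measures $O$ projectively, runs the inverse gates in reverse order, and tests whether the state is $\rho$. Each inverse gate is followed by the same noise $\Lambda$, so $\mu=2\lambda$. The record $Y$ is the measured value $\pm1$ if the test passes and $0$ otherwise. Let $\psi$ be the ideal output state. Weighted by its outcome, the measurement acts as $X\mapsto(OX+XO)/2$, so without noise
\begin{equation}\label{eq:echo}
\mathbb E\,Y=\Tr[\psi\,(O\psi+\psi O)/2]=\langle O\rangle_{ideal}.
\end{equation}
For a product input the test is a single-qubit readout. A convex combination of Paulis, such as the squared magnetization, is handled by drawing one term per shot.

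We need one more noise parameter,
\begin{equation}
r=\max\{-a,\ \text{largest eigenvalue of }S\},\qquad S=\sum_Pp_P\,P\otimes P .
\end{equation}
For depolarizing noise $S=(4\,\mathrm{SWAP}-I)/15$, so $r=1/5$. The protocol is as follows.
\begin{enumerate}
\item Fix $R<1$ slightly above $\sqrt r$.
\item Take the polynomial $\sum_kv_kz^k$ of Lemma~\ref{lem:filter} for the endpoint $a/R$ and the rate $2\lambda R$. Set $\gamma_k=\e^{2\lambda(1-R)}R^{-k}v_k$ and $V=\sum_k|v_k|$.
\item For each shot, draw $k$ with probability $|v_k|/V$. Insert $k$ errors drawn from $p$, after independent uniformly random gates among the $2l$ gates of the echo.
\item Run the echo and record $Y$.
\item Output the average of $\gamma_kYV/|v_k|$ over all shots, including those with $Y=0$.
\end{enumerate}

\begin{theorem}\label{thm:echo}
Suppose $r<1$, and define
\begin{equation}\label{eq:alpha}
\alpha(a,r)=2(1-\sqrt r)^2+4\sqrt r\;c\big(a/\sqrt r\big).
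\end{equation}
For every $\nu>0$ there are $C,\theta,\lambda_0>0$, depending only on $a,r,\nu$, with the following property. Let $\lambda\geq\lambda_0$, and let every layer of the circuit contain at least $C\lambda$ gates. Then, for all gates, all pure inputs and all $O$ with $O^2=I$, the protocol has
\[
|\mathrm{bias}|\leq\e^{-\theta\lambda},\qquad \Gamma\leq\e^{(\alpha(a,r)+\nu)\lambda}.
\]
For depolarizing noise $\alpha=3.268\ldots$
\end{theorem}

For $d$ layers of equal width, the condition on the layers reads $\epsilon d\leq1/C$. It asks that each qubit is unlikely to suffer an error, however many errors occur in the whole circuit.

\subsection{Resource estimation}

We now prove Theorem~\ref{thm:echo}. Take the error positions in Eq.~\eqref{eq:gen} to be the layers of the echo. If layer $t$ has $w_t\geq w$ gates, then $q_t=w_t/2l$, and $\EE_t$ is the average of the $w_t$ commuting single-gate maps. The spectrum of $\EE_t$ extends up to $1$. However, operators of bounded trace norm have almost no component above $r$.

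\begin{lemma}\label{lem:wide}
Let $\eta>0$, and let $\Pi$ be the spectral projector of $\EE_t$ onto eigenvalues above $r+\eta$. Then $\|\Pi X\|_2\leq\xi\|X\|_1$ for every operator $X$, where $\xi=\e^{-w\eta^2/4}$.
\end{lemma}

\begin{proof}
By the singular value decomposition, it suffices to treat $X=|\phi\rangle\langle\chi|$ with unit vectors. For any Pauli string $P$,
\[
\langle X,PXP\rangle=\langle\phi|P|\phi\rangle\langle\chi|P|\chi\rangle=\langle\phi\chi|P\otimes P|\phi\chi\rangle .
\]
Let $\EE^{(j)}$ and $S^{(j)}$ denote $\EE$ and $S$ on the qubits of gate $j$ of the layer. By convexity, $\e^{\eta x}\leq\cosh\eta+x\sinh\eta$ on $[-1,1]$. The $\EE^{(j)}$ are simultaneously diagonal, so
\begin{align*}
\langle X,\e^{\eta w_t\EE_t}X\rangle
&\leq\Big\langle X,\prod_j\big(\cosh\eta+\EE^{(j)}\sinh\eta\big)X\Big\rangle\\
&=\langle\phi\chi|\prod_j\big(\cosh\eta+S^{(j)}\sinh\eta\big)|\phi\chi\rangle
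\leq(\cosh\eta+r\sinh\eta)^{w_t}.
\end{align*}
The last step holds because the factors are positive and act on different qubits. The function $\ln(\cosh\eta+r\sinh\eta)$ has second derivative at most $1$, so it is at most $r\eta+\eta^2/2$. The left side is at least $\e^{\eta w_t(r+\eta)}\|\Pi X\|_2^2$. Hence $\|\Pi X\|_2^2\leq\e^{-w_t\eta^2/2}$.
\end{proof}

\paragraph{Clipping the spectrum.}
We may assume $\nu\leq1$. By continuity, choose $\eta>0$ with $R^2:=r+\eta<1$ and $\alpha(a,R^2)\leq\alpha(a,r)+\nu/2$. Since $|a|\leq r<R$, the endpoint $a/R$ lies in $(-1,0)$. Use Lemma~\ref{lem:filter} with tolerance $\nu/16$, and call its constants $\theta'$ and $D$. Then $K\leq D\mu$ and $V\leq\e^{(c(a/R)+\nu/16)\mu R}\leq\e^{3\mu}$. With $C=8\eta^{-2}(5+2D\ln(1/R))$, the assumption $w\geq C\lambda$ gives
\begin{equation}\label{eq:xi}
\xi\leq\e^{-5\mu}R^{2K}.
\end{equation}

Let $\tilde\EE_t$ be $\EE_t$ with all eigenvalues above $R^2$ lowered to $R^2$. Its spectrum lies in $[a,R^2]$, so $\|\tilde\EE_t\|_{2\to2}\leq R^2$. By Lemma~\ref{lem:wide},
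\[
\|(\EE_t-\tilde\EE_t)X\|_2\leq(1-R^2)\,\xi\,\|X\|_1 .
\]
Define $\tilde\AA_k$ and $\tilde\CC_k$ from the $\tilde\EE_t$ by Eqs.~\eqref{eq:gen} and \eqref{eq:poisson}. These maps are used only in the analysis.

Let $y_k$ and $\pi_k$ be the means of $Y$ and $Y^2$ with $k$ insertions. Both have the form $\Tr[\rho\,\CC_k(\rho)]$. For $y_k$ the measurement enters as $X\mapsto(OX+XO)/2$, and for $\pi_k$ as $X\mapsto(X+OXO)/2$. In both cases every $\TT_i$ is a contraction in both $\|\cdot\|_1$ and $\|\cdot\|_2$.

The map $\AA_k$ is an average of products containing $k$ factors $\EE_t$. Replace these factors by $\tilde\EE_t$ one at a time, starting with the latest. At step $i=0,\dots,k-1$, the operator entering the replaced factor has trace norm at most $1$, and $i$ clipped factors follow it. Therefore
\begin{equation}\label{eq:clip}
\|(\AA_k-\tilde\AA_k)(\rho)\|_2\leq(1-R^2)\,\xi\sum_{i<k}R^{2i}\leq\xi .
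\end{equation}
By Eq.~\eqref{eq:poisson}, the same bound holds for $\CC_k-\tilde\CC_k$.

\paragraph{Bias.}
For the weights of step 2, the function $g$ of Eq.~\eqref{eq:bias} is
\[
g(z)=g_0(z/R),\qquad g_0(z)=\e^{\mu R(z-1)}\sum_kv_kz^k-1 .
\]
So $\|g\|_{[a,R^2]}\leq R^{-1}\e^{-\theta'\mu R}$. We have $\|\rho\|_2=1$ and $\tilde\AA_0=\AA_0$. Combining Eqs.~\eqref{eq:bias}, \eqref{eq:echo} and \eqref{eq:clip} with Lemma~\ref{lem:transfer} for the clipped maps,
\begin{equation}
\Big|\sum_k\gamma_ky_k-\langle O\rangle_{ideal}\Big|\leq2\|g\|_{[a,R^2]}+\xi\sum_k|\gamma_k|\leq\frac2R\,\e^{-\theta'\mu R}+\e^{-\mu}.
\end{equation}
The last step uses $\sum_k|\gamma_k|\leq\e^{\mu}R^{-K}V$ and Eq.~\eqref{eq:xi}. The right side is at most $\e^{-\theta\lambda}$ for a suitable $\theta>0$ and all large $\lambda$.

\paragraph{Overhead.}
Since $\|\tilde\AA_k\|_{2\to2}\leq R^{2k}$, Eqs.~\eqref{eq:poisson} and \eqref{eq:clip} bound the probability of passing the test:
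\begin{equation}\label{eq:pass}
\pi_k\leq\e^{-\mu(1-R^2)}R^{2k}+\xi .
\end{equation}
The factor $R^{2k}$ cancels the growth of $\gamma_k^2$. Indeed, by Eq.~\eqref{eq:xi},
\begin{align}
\Gamma=\sum_k\frac{V}{|v_k|}\gamma_k^2\pi_k
&\leq V^2\e^{2\mu(1-R)}\Big(\e^{-\mu(1-R^2)}+\xi R^{-2K}\Big)\nonumber\\
&\leq2V^2\e^{\mu(1-R)^2}\leq2\,\e^{(\alpha(a,R^2)+\nu/4)\lambda}.
\end{align}
This is at most $\e^{(\alpha(a,r)+\nu)\lambda}$ for large $\lambda$. For depolarizing noise, $a/\sqrt r=-\sqrt5/15$ and Eq.~\eqref{eq:c} gives $c=1.4854$. So $\alpha=0.6111+2.6571=3.268$. Theorem~\ref{thm:echo} follows. \qed

\medskip
Some gates may not fit into wide layers, for example those that compute the parity of a multi-qubit Pauli before it is measured. Their noise can be cancelled by standard PEC. This leaves the mean unchanged. In the second moment it replaces some $\TT_i$ by unital channels, which are still contractions in both norms. The proof is unaffected, and $\Gamma$ grows by at most $\e^{4\lambda_1}$, where $\lambda_1$ is the total rate of those gates in the echo.

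\subsection{Construction of the filter}\label{sec:filter}

Here we prove Lemma~\ref{lem:filter}. We bound the coefficients of $F$ through its maximum on the unit disk, as is done in population recovery \cite{polyanskiy2017,de2017}. The tools are those of weighted potential theory \cite{saff1997}, including the representation of an extremal measure as a mixture of equilibrium measures \cite{buyarov1999}.

\paragraph{A potential.}
The coordinate $u=(1+z)/(1-z)$ maps the disk to the right half-plane and $[a,1)$ to $[\beta,\infty)$, where $\beta=(1+a)/(1-a)$. For $t>0$ put
\[
\kappa(t)=2\int_0^{\pi/2}\frac{\cos\varphi\,d\varphi}{1+t^2\tan^2\varphi},\qquad
\omega_t(u)=\frac2\pi\operatorname{Re}\arcsin\frac ut .
\]
The function $\kappa$ is smooth and decreases strictly to $0$. The substitution $y=\sin\varphi$ shows that $\kappa(\beta)=c(a)$. The function $\omega_t$ takes values in $[0,1]$ and is harmonic in the half-plane off $[t,\infty)$. It equals $1$ on that ray and $0$ on the imaginary axis.

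For real $u>0$, integrate by parts and substitute $t=u/\cos\chi$:
\begin{align}
\int_0^\infty(1-\omega_t(u))\,|\kappa'(t)|\,dt
&=\frac2\pi\int_0^{\pi/2}\kappa\Big(\frac u{\cos\chi}\Big)d\chi\nonumber\\
&=2\int_0^{\pi/2}\cos\varphi\,\Big(1-\frac{u\tan\varphi}{\sqrt{1+u^2\tan^2\varphi}}\Big)d\varphi=\frac2{1+u}.\label{eq:abel}
\end{align}
The right side equals $1-z$. Define $G_a(z)=\int_\beta^\infty\omega_t(u)|\kappa'(t)|\,dt$. By Eq.~\eqref{eq:abel}, for real $x\in(-1,1)$,
\begin{equation}\label{eq:G}
G_a(x)=c(a)-1+x+\Delta_a(x),\qquad \Delta_a(x)=\int_0^\beta(1-\omega_t(u))|\kappa'(t)|\,dt .
\end{equation}
The remainder $\Delta_a$ vanishes for $x\geq a$ and is positive for $x<a$. It is $O((a-x)^{3/2})$ as $x\uparrow a$, because the integrand is then $O(\sqrt{\beta-u})$ and is supported on $[u,\beta]$.

Let $H(u,\tau)=\ln|(\tau+u)/(\tau-u)|$, which is nonnegative for $u,\tau>0$. Then
\[
\omega_t(u)=\frac2{\pi^2}\int_t^\infty \frac{H(u,\tau)\,d\tau}{\sqrt{\tau^2-t^2}} .
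\]
To see this, compare power series for $|u|<t$ and continue through $\operatorname{Im}u>0$. Consequently $G_a=\int_\beta^\infty H(u,\tau)\sigma(\tau)\,d\tau$, with the positive density
\[
\sigma(\tau)=\frac2{\pi^2}\int_\beta^\tau\frac{|\kappa'(t)|\,dt}{\sqrt{\tau^2-t^2}} .
\]
This density is locally bounded and has infinite total mass.

\paragraph{A rational function.}
For an integer $N$ and a cutoff $T$, define $\tau_j$ by $\int_\beta^{\tau_j}\sigma=j/N$ for $j\geq1$, and set
\[
b(z)=\Big(\frac{1-z}2\Big)^{\lceil\nu N\rceil}\prod_{\tau_j\leq T}\frac{\tau_j-u}{\tau_j+u},\qquad h(x)=x+\frac1N\ln|b(x)| .
\]
The function $b$ is real on the real axis, analytic in a neighborhood of the closed unit disk, and bounded by $1$ on that disk. Put $h_0=1-c(a)+\nu\ln\frac{1-a}2$, and note that $h_0\geq1-c(a)-\nu$. We claim that $N$, $T$, a number $\theta_0>0$ and an interval $J\subset(-1,a)$ can be chosen so that
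\begin{equation}\label{eq:gap}
h\leq h_0+2\theta_0\ \text{ on }[a,1],\qquad h\geq h_0+3\theta_0\ \text{ on }J .
\end{equation}

Since $\Delta_a(x)=o(a-x)$, there is $x_0\in(-1,a)$ with
\[
5\theta_0:=\nu\ln\frac{1-x_0}{1-a}-\Delta_a(x_0)>0 .
\]
Choose $x_1\in(a,1)$ with $1+\nu\ln\frac{1-x_1}2\leq h_0$. Then $h\leq h_0$ on $[x_1,1]$.

On $[a,x_1]$, Dini's theorem gives $T$ such that $\int_\beta^T\min(H,T)\,\sigma\,d\tau\geq G_a-\theta_0$. The integrand $\min(H,T)$ is uniformly continuous, so its Riemann sums converge uniformly. For large $N$ we therefore have $N^{-1}\sum_{\tau_j\leq T}H(u,\tau_j)\geq G_a-2\theta_0$ on $[a,x_1]$. With Eq.~\eqref{eq:G}, this proves the first inequality.

At $x_0$ we have $u<\beta$, so $H(u,\tau)$ decreases in $\tau\geq\beta$ and $N^{-1}\sum_jH(u,\tau_j)\leq G_a(x_0)$. Hence $h(x_0)\geq h_0+5\theta_0-(\ln2)/N$. For large $N$ this exceeds $h_0+4\theta_0$, and continuity gives $J$. From now on $b$ is fixed, independently of $\mu$.

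\paragraph{The polynomial.}
Let $m$ be the smallest even integer with $m\geq\mu/N$, and define
\begin{equation}
F_\infty(z)=\frac{\e^{\mu}}Z\int_{-1}^zb(\zeta)^m\,\e^{\mu(\zeta-z)}\,d\zeta,\qquad Z=\int_{-1}^ab(x)^m\e^{\mu x}\,dx .
\end{equation}
On $[-1,1]$ we have $b^m\e^{\mu x}=\e^{mNh(x)+O(1)}\geq0$, and $mN=\mu+O(1)$. So Eq.~\eqref{eq:gap} gives $Z\geq\e^{\mu(h_0+3\theta_0)-O(1)}$. Moreover
\[
F_\infty(x)\,\e^{\mu(x-1)}-1=\frac1Z\int_a^xb(\zeta)^m\e^{\mu\zeta}\,d\zeta ,
\]
so this function and its derivative are $O(\e^{-\theta_0\mu})$ on $[a,1]$.

For $|z|\leq1$, integrate along the segment from $-1$ to $z$, on which $\operatorname{Re}(\zeta-z)\leq0$. This gives
\[
|F_\infty(z)|\leq2\e^\mu/Z=O\big(\e^{(c(a)+\nu-3\theta_0)\mu}\big).
\]
On a fixed, slightly larger disk, $|F_\infty|\leq\e^{O(\mu)}$. By Cauchy's estimates, its Taylor coefficients satisfy $\sum_{k>D\mu}(1+k)|\gamma_k|\leq\e^{-\mu}$ for a large enough constant $D$.

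Let $F$ be the Taylor polynomial of degree $K=\lfloor D\mu\rfloor$. Truncation changes the norm $\|\cdot\|_{[a,1]}$ of the error by at most $(1+\mu)\e^{-\mu}$. Parseval's identity and Cauchy--Schwarz give $\sum_{k\leq K}|\gamma_k|\leq\sqrt{K+1}\,\max_{|z|\leq1}|F_\infty|$. Both bounds of Lemma~\ref{lem:filter} follow for large $\mu$, with $\theta=\min(\theta_0,1)/2$. \qed

\subsection{The optimal exponent without the echo}

Averaging over inputs is another way to remove the factor $2^{n/2}$, as in the simulation algorithm of \cite{schuster2024}. Then only the forward circuit is needed, and it may have any shape. The resulting method is a filter of the type in \cite{suchsland2026}, with the threshold at the largest possible path weight. We add a norm bound on its bias and its exact exponent.

\begin{theorem}\label{thm:avg}
(i) Let $a>-1$ and $\nu>0$. For large $\lambda$, the weights of Lemma~\ref{lem:filter} with $\mu=\lambda$ have overhead at most $\e^{2(c(a)+\nu)\lambda}$. For every circuit, every $O$ with $\|O\|\leq1$, and every ensemble of inputs averaging to $I/2^n$, the root-mean-square bias is at most $2\e^{-\theta\lambda}$. If $\|O\|_2\leq1$, the same bound holds for each input.

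(ii) Let the noise be depolarizing and let $c'<c(-1/15)=1.403\ldots$ Assign a real weight $\gamma_{\vec P}$ to each pattern $\vec P=(P_1,\dots,P_l)$ of inserted Paulis, independently of the circuit. Suppose that the root-mean-square bias over computational basis inputs is at most $1/2$, for all circuits with $l$ gates and all Pauli observables. If $\lambda$ is large enough and $\epsilon$ is small enough, then $\Gamma\geq(\sum_{\vec P}|\gamma_{\vec P}|)^2>\e^{2c'\lambda}$.
\end{theorem}

\begin{proof}
(i) Drawing $k$ with probability proportional to $|\gamma_k|$ gives $\Gamma\leq(\sum_k|\gamma_k|)^2$. The bias is $\Tr[\rho B]$ with $B=\AA[g]^\dagger(O)$. By Lemmas~\ref{lem:transfer} and \ref{lem:filter}, $\|B\|_2\leq2\e^{-\theta\lambda}\|O\|_2$. This proves the last claim. For the average, use $\mathbb E(\Tr\rho B)^2\leq\mathbb E\,\Tr\rho B^2=2^{-n}\|B\|_2^2$ and $\|O\|_2^2\leq2^n$.

(ii) Outcomes are $\pm1$, so $\Gamma\geq(\sum|\gamma_{\vec P}|)^2$ for any sampling distribution, by Cauchy--Schwarz. Here $a=-1/15$.

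Take any sequence $\vec Q$ of $l$ two-qubit Paulis, of which $|\vec Q|$ are not the identity. We build a four-qubit Clifford circuit that follows this sequence, starting from the operator $Z_1$. If $Q_i\neq I$, gate $i$ acts on qubits $1,2$ and maps the current operator to $Q_i$. Otherwise it acts on qubits $3,4$. The observable is the final operator. On each basis input, the ideal value is $\pm1$ and the estimator's mean is that value times $\e^{-(1-a)\epsilon|\vec Q|}\hat\gamma(\vec Q)$. Here $\hat\gamma(\vec Q)=\sum_{\vec P}\pm\gamma_{\vec P}$, with the sign recording whether $\bigotimes_iP_i$ commutes with $\bigotimes_iQ_i$. So
\[
\tfrac12\leq\e^{-(1-a)\epsilon|\vec Q|}\,\hat\gamma(\vec Q)\leq\tfrac32 .
\]

Now let each $Q_i$ independently be a uniform non-identity Pauli with probability $f$, and the identity otherwise. The mean of $\hat\gamma(\vec Q)$ is $F(x)$, where $F(z)=\sum_{\vec P}\gamma_{\vec P}z^{|\vec P|}$ and $x=1-(1-a)f$. Put $\lambda'=l(\e^{(1-a)\epsilon}-1)/(1-a)$, so that $\lambda\leq\lambda'=\lambda(1+O(\epsilon))$. Averaging the last display gives
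\begin{equation}\label{eq:two}
|F(x)|\leq\tfrac32\,\e^{\lambda'(1-x)}\ \text{ on }[a,1],\qquad F(a)\geq\tfrac12\,\e^{\lambda(1-a)} .
\end{equation}

Choose $a'\in(a,0)$ with $c(a')>c'$, and suppose $\sum|\gamma_{\vec P}|\leq\e^{c'\lambda}$. The function $c(a')-G_{a'}$ is bounded and harmonic in the disk slit along $[a',1)$. It equals $1-x$ on the slit and $c(a')$ on the circle, except at $z=1$. So
\[
\ln|F|\leq\ln\tfrac32+\lambda'\,\big(c(a')-G_{a'}\big)
\]
holds on the boundary apart from one point. Since $\ln|F|$ is subharmonic and bounded above, the maximum principle extends this to the interior. At $z=a$, Eqs.~\eqref{eq:G} and \eqref{eq:two} then give
\[
\lambda(1-a)\leq\ln3+\lambda'\big(1-a-\Delta_{a'}(a)\big).
\]
As $\Delta_{a'}(a)>0$ is a constant, this fails for small $\epsilon$ and large $\lambda$.
\end{proof}

\section{Performance comparison}\label{sec:compare}

Table~\ref{tab} collects the exponents for depolarizing noise.

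\begin{table}[h]
\centering
\begin{tabular}{llll}
\hline
Method & Bias guarantee & Circuits & $\ln\Gamma/\lambda$\\
\hline
PEC, FPEC \cite{temme2017,chen2025,dai2026} & every input & all & $4$\\
Any insertion protocol (Prop.~\ref{prop:limit}) & every pure input & $w\gg\lambda$ & $\geq4$\\
Filtered echo (Thm.~\ref{thm:echo}) & every pure input & $w\geq C\lambda$ & $\leq3.27$\\
Filter alone (Thm.~\ref{thm:avg}) & average input & all & $2.806\ldots$\\
\hline
\end{tabular}
\caption{Leading exponent of the overhead for large $\lambda$ and small $\epsilon$. Here $w$ is the smallest number of gates in a layer.}
\label{tab}
\end{table}

FPEC certifies a bias $\delta$ by discarding terms of total weight at most $\delta$. This lowers the sum of the weights from about $\e^{2\lambda}$ by at most $\delta$. The filtered echo instead lowers the worst-case number of shots by a factor of about $\e^{0.73\lambda}$, while each shot uses twice as many gates. By Proposition~\ref{prop:limit}, the same advantage holds over every insertion protocol once $w/\lambda$ is large, whatever its filter or shot allocation. For average inputs the saving over FPEC is about $\e^{1.19\lambda}$.

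Both ingredients contribute to Theorem~\ref{thm:echo}. With the exact PEC weights, Eq.~\eqref{eq:pass} and the best shot allocation give only the exponent $2(1+\sqrt r)^2\approx4.19$, even if $\xi$ is neglected.

The gains extend beyond depolarizing noise. The exponent $2c(a)$ is below $4$ whenever $a>-1$, that is, unless some Pauli anticommutes with every error in the support of $p$. The exponent $\alpha$ is continuous in $p$, so it stays below $4$ in a neighborhood of depolarizing noise. Neither theorem applies to pure dephasing, where $a=-1$.

\section{Conclusion}

The exponent $4$ of PEC is optimal in the worst case for protocols that only insert gates, but it can be beaten once the circuit may also be run backward. For depolarizing noise on wide circuits, a filtered echo achieves $3.27$ with exponentially small bias. For average inputs, insertion alone achieves $2.806\ldots$ on every circuit, and no circuit-independent weighting of Pauli insertions does better.

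These results are asymptotic. We have not optimized $C$ or $\lambda_0$, and we make no claim about the saving at the sizes of current experiments. Like PEC, the method needs an accurate noise model. We also do not reach the exponent $2$ of the known lower bound, and we do not claim that $3.27$ is optimal. It remains open how much of this gap can be closed, and whether the worst-case exponent can be lowered for narrow circuits.

\begin{thebibliography}{99}
\bibitem{cai2023} Z. Cai et al., Quantum error mitigation, Rev. Mod. Phys. 95, 045005 (2023).
\bibitem{takagi2022} R. Takagi, S. Endo, S. Minagawa and M. Gu, Fundamental limits of quantum error mitigation, arXiv:2109.04457.
\bibitem{tsubouchi2023} K. Tsubouchi, T. Sagawa and N. Yoshioka, Universal cost bound of quantum error mitigation based on quantum estimation theory, arXiv:2208.09385.
\bibitem{temme2017} K. Temme, S. Bravyi and J. M. Gambetta, Error mitigation for short-depth quantum circuits, Phys. Rev. Lett. 119, 180509 (2017).
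\bibitem{chen2025} Y.-H. Chen, Faster probabilistic error cancellation, arXiv:2506.04468.
\bibitem{dai2026} J. W. Dai and B. Koczor, Stratified sampling for quasi-probability decompositions, arXiv:2602.11245.
\bibitem{scheiber2025} T. Scheiber, P. Haubenwallner and M. Heller, Reduced sampling overhead for probabilistic error cancellation by Pauli error propagation, arXiv:2412.01311.
\bibitem{eddins2024} A. Eddins, M. C. Tran and P. Rall, Lightcone shading for classically accelerated quantum error mitigation, arXiv:2409.04401.
\bibitem{filippov2023} S. Filippov, M. Leahy, M. A. C. Rossi and G. Garc\'ia-P\'erez, Scalable tensor-network error mitigation for near-term quantum computing, arXiv:2307.11740.
\bibitem{fischer2026} L. E. Fischer, A. Javadi-Abhari, S. Martiel and A. Seif, Spacetime mitigation of logical errors, arXiv:2609.13108.
\bibitem{suchsland2026} P. Suchsland, T. Schuster, M. S. Rudolph, N. Noll, T. E. O'Brien and Z. K. Minev, Quantum error mitigation from information dynamics, arXiv:2609.31934.
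\bibitem{schuster2026} T. Schuster and A. Elben, Probing the classical complexity of quantum dynamics experiments, arXiv:2609.31830.
\bibitem{henao2023} I. Henao, J. P. Santos and R. Uzdin, Adaptive quantum error mitigation using pulse-based inverse evolutions, npj Quantum Inf. 9, 120 (2023).
\bibitem{uzdin2026} R. Uzdin, Orders of magnitude sampling overhead reduction in quantum error mitigation, arXiv:2601.22785.
\bibitem{obrien2021} T. E. O'Brien et al., Error mitigation via verified phase estimation, PRX Quantum 2, 020317 (2021).
\bibitem{huo2022} M. Huo and Y. Li, Dual-state purification for practical quantum error mitigation, arXiv:2105.01239.
\bibitem{cai2021} Z. Cai, Resource-efficient purification-based quantum error mitigation, arXiv:2107.07279.
\bibitem{koczor2021} B. Koczor, The dominant eigenvector of a noisy quantum state, New J. Phys. 23, 123047 (2021).
\bibitem{takagi2021} R. Takagi, Optimal resource cost for error mitigation, arXiv:2006.12509.
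\bibitem{polyanskiy2017} Y. Polyanskiy, A. T. Suresh and Y. Wu, Sample complexity of population recovery, arXiv:1702.05574.
\bibitem{de2017} A. De, R. O'Donnell and R. Servedio, Sharp bounds for population recovery, arXiv:1703.01474.
\bibitem{saff1997} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields} (Springer, 1997).
\bibitem{buyarov1999} V. S. Buyarov and E. A. Rakhmanov, Families of equilibrium measures in an external field on the real axis, Sb. Math. 190, 791 (1999).
\bibitem{schuster2024} T. Schuster, C. Yin, X. Gao and N. Y. Yao, A polynomial-time classical algorithm for noisy quantum circuits, arXiv:2407.12768.
\end{thebibliography}

\end{document}
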